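\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Ahat}{\hat{\mathsf{A}}}
\newcommand{\Mbar}{\overline{M}}
\DeclareMathOperator{\Tot}{Tot}

\title{Meeting Numbers and Martin's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pandharipande and Zinger obtain a virtual count of elliptic curves in a Calabi--Yau fivefold by subtracting from its genus-one Gromov--Witten invariants the $\Ahat$-genera of its families of rational curves. These $\Ahat$-genera are defined by a recursion in thirteen kinds of genus-zero counts. We solve the recursion in closed form along every extremal ray whose rational curves sweep out a locus of dimension at most two. For the total space of $\cO_{\bP^2}(-1)^{\oplus 3}$, this proves the formula for the elliptic counts conjectured by G.~Martin in 2008. We also determine the meeting numbers of chains of three rational curves in terms of greatest common divisors of their degrees.
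\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $X$ be a Calabi--Yau fivefold, and let
\begin{equation}
  N_{1,\beta}=\int_{[\Mbar_1(X,\beta)]^{\mathrm{vir}}}1\;\in\bQ
\end{equation}
be its genus-one Gromov--Witten invariants. If all curves in $X$ behave as expected, the elliptic curves are isolated and the embedded rational curves of class $\beta$ form a smooth compact surface $M_\beta$. Pandharipande and Zinger \cite{PZ10} show that this surface contributes to the genus-one theory through its Hirzebruch genus
\begin{equation}
  \Ahat_\beta=\frac1{24}\int_{M_\beta}\bigl(2c_2(M_\beta)-c_1(M_\beta)^2\bigr)\,.
\end{equation}
More precisely, the numbers $n_{1,\beta}$ of elliptic curves satisfy
\begin{equation}\label{eq:PZ}
  \sum_{\beta\neq0}N_{1,\beta}\,q^\beta
  =\sum_{\beta\neq0}n_{1,\beta}\sum_{k\geq1}\frac{\sigma(k)}{k}\,q^{k\beta}
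  -\sum_{\beta\neq0}\Ahat_\beta\log(1-q^\beta)\,,
\end{equation}
where $\sigma(k)$ is the sum of the divisors of $k$.

For arbitrary $X$ there is no such surface. Instead, $\Ahat_\beta$ is \emph{defined} in \cite{PZ10} by a recursion which starts from the genus-zero Gromov--Witten invariants, and $n_{1,\beta}$ is then defined by \eqref{eq:PZ}. The recursion extends that of Klemm and Pandharipande for fourfolds \cite{KP08}. It involves the meeting numbers of chains of two and three rational curves, and it reduces their degrees by a form of the Euclidean algorithm. The purpose of this paper is to solve it for a class of geometries that includes the basic local example.

\subsection{The local plane}
Consider the local model of the standard flop in dimension five,
\begin{equation}\label{eq:localplane}
  X=\Tot_{\bP^2}\,\cO(-1)\oplus\cO(-1)\oplus\cO(-1)\,,
\end{equation}
and let $H$ be the hyperplane class. Its Gromov--Witten invariants are computed in \cite[\S3.1]{PZ10}:
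\begin{equation}\label{eq:GWlocal}
  N_{0,d}(H^2,H^2)=\frac{(-1)^{d-1}}{d}\,,\qquad N_{1,d}=\frac{(-1)^d}{8d}\,.
\end{equation}
Although these are very simple, the resulting sequence $n_{1,d}$ is irregular. It begins with
\[
  0,\ 0,\ -1,\ 0,\ -9,\ 20,\ -36,\ 0,\ 0,\ 162,\ -225,\ -19,\ \ldots
\]
G.~Martin found a formula for these numbers involving the M\"obius function $\mu$. It is stated as \cite[Conj.~2]{PZ10}, where it is checked for $d\leq200$. Our first result is that it holds in all degrees.

\begin{thm}[Martin's conjecture]\label{thm:martin}
  Write $d=2^jk$ with $k$ odd. The elliptic invariants of the fivefold \eqref{eq:localplane} are
  \begin{equation}\label{eq:martin}
    n_{1,d}=\mu(k)\,\frac{k^2-1}{8}\cdot
    \begin{cases}
      (k^2-1)/8 & j=0\,,\\
      -(17k^2+7)/8 & j=1\,,\\
      2k^2+1 & j=2\,,\\
      0 & j\geq3\,.
    \end{cases}
  \end{equation}
\end{thm}

Since $k^2\equiv1 \bmod 8$, we obtain the integrality conjecture \cite[Conj.~1]{PZ10} for this geometry.

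\begin{cor}
  For the fivefold \eqref{eq:localplane}, every $n_{1,d}$ is an integer. It is non-zero if and only if $8\nmid d$ and the odd part of $d$ is square-free and greater than one.
\end{cor}

Pandharipande and Zinger suggested that Martin's conjecture might have an elementary proof. In a separate appendix \cite{PZ08}, they solve the part of the recursion that decouples from the rest, which is \eqref{eq:P} below, and state a further conjecture that would imply Martin's. To our knowledge, no proof has appeared since. Hu \cite{Hu13} studied the genus-one invariants of other local Calabi--Yau manifolds and tested their integrality. More recently, the all-genus equivariant theory of \eqref{eq:localplane} was studied by Schuler \cite{Sch26} and by D\"anzer and Schuler \cite{DS26}. The membrane indices appearing there are defined without the recursion and differ from $n_{1,d}$.

\subsection{The \texorpdfstring{$\Ahat$}{A-hat}-genus along a ray}\label{sec:ray}
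We deduce Theorem~\ref{thm:martin} from a formula that allows arbitrary two-point invariants. Let $X$ be a projective Calabi--Yau fivefold or the local plane, and let $\beta\neq0$ be an effective curve class with the following properties for all $d\geq1$:
\begin{enumerate}
  \item[(i)] if $d\beta$ is a sum of two effective classes, then both are integer multiples of $\beta$;
  \item[(ii)] the one-point invariants $N_{0,d\beta}(\omega)$ vanish for all $\omega\in H^6(X,\bQ)$.
\end{enumerate}
Property (ii) holds whenever the genus-zero stable maps of each class $d\beta$ sweep out a locus of complex dimension at most two, since $\omega$ restricts to zero on such a locus.

Fix a rational divisor class $H$ with $H\cdot\beta=1$, write $c_2=c_2(X)$, and abbreviate $d\beta$ to $d$ in all indices. The two-point counts $n_d$ are defined by
\begin{equation}\label{eq:AM}
  N_{0,d}(\omega,\omega')=\sum_{k\mid d}\frac1k\,n_{d/k}(\omega,\omega')\,,\qquad \omega,\omega'\in H^4(X,\bQ)\,,
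\end{equation}
and we set
\begin{equation}
  x_d\coloneqq n_d(H^2,H^2)\,,\qquad y_d\coloneqq n_d(H^2,c_2)\,,\qquad z_d\coloneqq n_d(c_2,c_2)\,.
\end{equation}

\begin{thm}\label{thm:Ahat}
  Suppose that \textup{(i)} and \textup{(ii)} hold. Then
  \begin{equation}\label{eq:Ahat}
    -24\,\Ahat_d=\frac{6x_d}{d^4}+\frac{y_d}{d^2}
    +\frac1{24}\sum_{\substack{k\mid d\\ k>1}}
    \Bigl(\prod_{p\mid k}(1-p^4)-2\prod_{p\mid k}(1-p^2)\Bigr)z_{d/k}\,,
  \end{equation}
  where the products run over the primes dividing $k$.
\end{thm}

Property (ii) makes the recursion linear. We do not treat the quadratic terms that appear without it.

\subsection{Meeting numbers}
The central unknowns of the recursion are the numbers $m_{a,b,c}$, which virtually count chains of three rational curves of degrees $a$, $b$ and $c$. To describe them, recall that Jordan's totient $J(e)=e^2\prod_{p\mid e}(1-p^{-2})$ satisfies
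\begin{equation}\label{eq:jordan}
  \sum_{e\mid n}J(e)=n^2\,.
\end{equation}
Put $f(u,v)\coloneqq\sum_{e\mid\gcd(u,v)}eJ(e)$ and
\begin{equation}\label{eq:msf}
\begin{split}
  \mathsf m(a,b,c)\coloneqq{}&5\bigl(f(a,b)+f(b,c)+f(a+b,c)+f(a,b+c)\bigr)\\
  &-5\bigl(f(a,c)+f(a+c,b)+f(a+b,b+c)\bigr)+\sum_{e\mid\gcd(a,b,c)}e^2J(e)\,.
\end{split}
\end{equation}

\begin{thm}\label{thm:meeting}
  Suppose that \textup{(i)} and \textup{(ii)} hold, and define $\nu_k\in\bQ$ by $z_d=12\sum_{k\mid d}\nu_k\,(d/k)^4$. Then
  \begin{equation}
    m_{a,b,c}=\sum_{k\mid\gcd(a,b,c)}\nu_k\,\mathsf m\Bigl(\frac ak,\frac bk,\frac ck\Bigr)\,.
  \end{equation}
\end{thm}

In particular $m_{a,b,c}=m_{c,b,a}$, which is not apparent from the definition.

We recall the recursion in Section~\ref{sec:recursion}. Its solution is unique, so it suffices to exhibit one. We replace a chain of degrees $(a,b,c)$ by the four integers $0$, $a$, $a+b$, $a+b+c$. For each modulus $e$, a symmetric function of their residues satisfies all of the rules except one, and we compute the error in Section~\ref{sec:periodic}. In Section~\ref{sec:superposition} we sum over $e$ with weight $eJ(e)$. The total error is then a multiple of
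\[
  2a^2+2b^2-(a+b)^2-(b-a)^2=0\,,
\]
and the three theorems follow.

\subsection*{Notation}
The indices $a,b,c,d$ are positive integers. When $d$ is fixed, a summation sign without limits runs over the ordered pairs $(a,b)$ with $a+b=d$. For a sequence $(u_d)_{d\geq1}$ we write $u(s)=\sum_{d\geq1}u_d\,d^{-s}$ for its formal Dirichlet series.

\section{The recursion}\label{sec:recursion}

In this section we write out the definition of $\Ahat_d$ under the assumptions of Section~\ref{sec:ray}. We then record its formal properties and solve it when $z=0$. No further geometric input is used until Section~\ref{sec:proofmartin}.

\subsection{The counts}
We use the following abbreviations for the counts of \cite[\S1.2]{PZ10}. The counts of one-component curves are $x_d,y_d,z_d$ and
\begin{align*}
  A_d&=n_d(\tilde\psi H^2)\,, & B_d&=n_d(\tilde\psi H,H^2)\,, & E_d&=n_d(\tilde\psi^2H)\,,\\
  A'_d&=n_d(\tilde\psi c_2)\,, & B'_d&=n_d(\tilde\psi H,c_2)\,, & F_d&=n_d(\tilde\psi^3)\,.
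\end{align*}
The counts of two-component curves are
\begin{align*}
  P_{a,b}&=n_{ab}(|;H^2)\,, & R_{a,b}&=n_{ab}(H|;)\,, & T_{a,b}&=n_{ab}(|;\tilde\psi^2)\,,\\
  Q_{a,b}&=n_{ab}(|;c_2)\,, & S_{a,b}&=n_{ab}(|;\tilde\psi H)\,, & \Psi_{a,b}&=n_{ab}(\tilde\psi_2|;)\,.
\end{align*}
Here $\tilde\psi$ is a cotangent class. An insertion before the bar sits at the node, and an insertion after the semicolon sits at a marking on the component of degree $b$. Finally, $\tau_d$ and $K_d$ denote the virtual values of the Chern numbers $c_1^2-2c_2$ and $c_1^2$ of $M_{d\beta}$. Thus
\begin{equation}
  \tau_d=-24\,\Ahat_d\,.
\end{equation}

\subsection{The rules}
By (i), the rules of \cite[\S1.2 and \S2]{PZ10} involve only multiples of $\beta$. By (ii), all counts $n_d(\omega)$ with $\omega\in H^6(X,\bQ)$ vanish. Every term coming from the K\"unneth decomposition of the diagonal has such a count as a factor, and so vanishes too. The following equations remain.

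\subsubsection{Cotangent classes}
On one-component curves, cotangent classes are removed by
\begin{equation}\label{eq:one}
\begin{aligned}
  d^2A_d&=x_d+\sum a^2P_{a,b}\,, &\qquad dB_d&=-x_d+\sum ab\,P_{a,b}\,,\\
  d^2A'_d&=y_d+\sum a^2Q_{a,b}\,, & dB'_d&=-y_d+\sum ab\,Q_{a,b}\,,
\end{aligned}
\end{equation}
and
\begin{equation}\label{eq:EF}
\begin{aligned}
  d^2E_d&=B_d-2dA_d+\sum a^2(S_{a,b}+R_{a,b})\,,\\
  d^2F_d+2dE_d&=\sum a^2(T_{a,b}+\Psi_{a,b})-\sum P_{a,b}\,.
\end{aligned}
\end{equation}
The Chern numbers are
\begin{equation}\label{eq:chern}
  \tau_d=A'_d+F_d-\sum\Psi_{a,b}\,,\qquad
  K_d=z_d-4\sum(Q_{a,b}+T_{a,b}+\Psi_{a,b})\,,
\end{equation}
so that $\frac12(\tau_d+K_d)$ is the number called $\gamma_1$ in \cite{PZ10}. On two-component curves the rules are\footnote{In the arXiv version of \cite{PZ10}, the factor $(\mu,\beta_2)$ in the rule for $n_{\beta_1\beta_2}(|;\tilde\psi\mu)$ is misprinted as $(\mu,H)$.}
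\begin{equation}\label{eq:two}
\begin{aligned}
  T_{a,b}&=-\sum_{0<j<b}m_{a,j,b-j}\,,\\
  b\,S_{a,b}&=-P_{a,b}+\sum_{0<j<b}j(b-j)\,m_{a,j,b-j}\,,\\
  b^2\Psi_{a,b}&=P_{a,b}-2bR_{a,b}+\sum_{0<j<b}(b-j)^2\,m_{a,j,b-j}\,.
\end{aligned}
\end{equation}

\subsubsection{Degree reduction}
The other rules account for the excess intersection of curves that share a component. The first is
\begin{equation}\label{eq:P}
  P_{a,b}=
  \begin{cases}
    P_{a,b-a}+P_{b-a,a} & a<b\,,\\
    P_{a-b,b} & a>b\,,
  \end{cases}
  \qquad\quad
  P_{d,d}=y_d-2\sum P_{a,b}\,,
\end{equation}
together with the same equations for $(Q,z)$ in place of $(P,y)$. For the next two, set
\begin{equation}
  \kappa_{a,b}\coloneqq Q_{a,b}+2T_{a,b}\,,\qquad
  \gamma_{a,b}\coloneqq\kappa_{a,b}+\Psi_{a,b}+\Psi_{b,a}\,.
\end{equation}
The rule for three-component curves is
\begin{equation}\label{eq:m}
  m_{a,b,c}+D_1=D_2+D_3\,,
\end{equation}
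where
\begin{gather*}
  D_1=\begin{cases}
    m_{c-a,a,b} & c>a\,,\\
    \gamma_{b,a} & c=a\,,\\
    m_{a-c,c,b} & c<a\,,
  \end{cases}
  \qquad
  D_2=\begin{cases}
    m_{a,b,c-b} & c>b\,,\\
    \kappa_{a,b} & c=b\,,\\
    m_{a,c,b-c}+m_{a,b-c,c} & c<b\,,
  \end{cases}\\
  D_3=\begin{cases}
    m_{c-a-b,a,b} & c>a+b\,,\\
    \gamma_{b,a} & c=a+b\,,\\
    m_{a+b-c,c-b,b} & b<c<a+b\,,\\
    0 & c\leq b\,.
  \end{cases}
\end{gather*}
The last rule is $\Delta_{a,b}=0$, where
\begin{equation}\label{eq:R}
  \Delta_{a,b}\coloneqq R_{a,b}+\sum_{0<j<\min(a,b)}j\,m_{a-j,j,b-j}+C_{a,b}\,.
\end{equation}
Here, for $a<b$,
\begin{equation}\label{eq:Cab}
  C_{a,b}=C_{b,a}\coloneqq S_{b-a,a}+R_{b-a,a}+a\,\gamma_{b-a,a}+\frac a2\sum_{0<j<b-a}m_{j,a,b-a-j}\,,
\end{equation}
while on the diagonal
\begin{equation}\label{eq:Cdd}
  C_{d,d}\coloneqq E_d+B'_d+\frac d2(\tau_d+K_d)-\sum\Bigl(2S_{a,b}+\frac52R_{a,b}\Bigr)\,.
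\end{equation}

\begin{example}\label{ex:low}
  For the local plane, $c(X)=(1-H^2)^3$, so $c_2=-3H^2$. By \eqref{eq:GWlocal} and \eqref{eq:AM},
  \begin{equation}\label{eq:localdata}
    x_1=1\,,\quad x_2=-1\,,\quad x_d=0\ \ (d>2)\,,\qquad y_d=-3x_d\,,\qquad z_d=9x_d\,.
  \end{equation}
  Running the recursion by hand gives $R_{1,1}=-6$, $R_{1,2}=-24$,
  \[
    m_{1,1,1}=-18\,,\qquad m_{1,1,2}=m_{2,1,1}=27\,,\qquad m_{1,2,1}=-108\,,
  \]
  and $(\tau_1,\tau_2,\tau_3)=(3,-3,-24)$. Hence $(n_{1,1},n_{1,2},n_{1,3})=(0,0,-1)$, as in \cite[Table~1]{PZ10}.
\end{example}

\subsection{Linearity and dilation}
By an \emph{array} we mean any collection of rational numbers labeled like the counts above, and by a \emph{solution} an array satisfying all the rules. The \emph{degree} of an entry is the sum of its indices. We call $(x,y,z)$ the \emph{initial data}.

\begin{lem}\label{lem:unique}
  Arbitrary initial data extend to a unique solution, which depends linearly on them.
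\end{lem}

\begin{proof}
  All the rules are linear. Suppose that the entries of degree less than $N$ are known. Then \eqref{eq:m}, \eqref{eq:P} and $\Delta=0$ give $m,P,Q,R$ in degree $N$. Next, \eqref{eq:two} gives $S,T,\Psi$ in degree $N$, and \eqref{eq:one}--\eqref{eq:chern} give the remaining entries. Each equation is used exactly once.
\end{proof}

The \emph{weight} of an entry is the number of factors $H$ among its insertions. Thus $x$ has weight $4$, $B$ has weight $3$, the entries $y,A,P$ have weight $2$, the entries $B',E,R,S$ have weight $1$, and all others have weight $0$. For an array $\cX$ and $k\geq1$, we define the \emph{dilation} $\cX^{[k]}$ as follows. An entry of $\cX^{[k]}$ is zero unless $k$ divides all of its indices. In that case it is $k^{\mathrm{weight}}$ times the entry of $\cX$ whose indices have been divided by $k$.

\begin{lem}\label{lem:dilation}
  A dilation of a solution is a solution.
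\end{lem}

\begin{proof}
  In each rule, the indices of the entry being defined are integer combinations of the indices of any other entry that occurs. If they are not all divisible by $k$, every term therefore vanishes. If they are, only summation indices divisible by $k$ contribute. The rule is then a power of $k$ times the corresponding rule for $\cX$, because it is homogeneous when the indices are given weight one.
\end{proof}

\subsection{The case \texorpdfstring{$z=0$}{z=0}}
The first two terms of \eqref{eq:Ahat} come from elementary solutions.

\begin{lem}\label{lem:z0}
  A solution with $z=0$ has $m=0$ and $\tau_d=6x_d/d^4+y_d/d^2$.
\end{lem}

\begin{proof}
  Suppose first that $y=z=0$, and set all two- and three-component entries to zero. Then \eqref{eq:one}--\eqref{eq:chern} give
  \[
    A'_d=B'_d=K_d=0\,,\qquad E_d=-3x_d/d^3\,,\qquad \tau_d=F_d=6x_d/d^4\,.
  \]
  Hence $C_{d,d}=0$, and this array is the solution.

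  Now take $x=z=0$ and $y_d=d^2$, and set
  \[
    P_{a,b}=b\,,\qquad R_{a,b}=\tfrac12\,,\qquad S_{a,b}=-1\,,\qquad Q=T=\Psi=m=0\,.
  \]
  The rules \eqref{eq:two}, \eqref{eq:P} and \eqref{eq:m} hold, and $C_{a,b}=-\frac12$ for $a\neq b$. From \eqref{eq:one}--\eqref{eq:chern} we get $B_d=dA_d=d(d^2-1)/12$ and
  \[
    A'_d=1\,,\quad B'_d=-d\,,\quad E_d=-\tfrac14(d-1)\,,\quad F_d=K_d=0\,,\quad\tau_d=1\,.
  \]
  Thus $C_{d,d}=-\frac14(d-1)-d+\frac d2+\frac34(d-1)=-\frac12$, and we again have a solution. Its dilations all satisfy $m=0$ and $\tau_d=y_d/d^2$. The sequence $y$ of the $k$-th dilation begins in degree $k$, so every sequence $y$ is a combination of these that is finite in each degree. The claim follows from Lemma~\ref{lem:unique}.
\end{proof}

\section{Periodic arrays}\label{sec:periodic}

Throughout this section we fix an integer $e\geq1$. We construct an array $\cX_e$ whose three-component entries depend only on the indices modulo $e$, and we show that it satisfies every rule except $\Delta=0$. The outcome is stated in Proposition~\ref{prop:periodic}, whose proof occupies the rest of the section.

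\subsection{Definition}
For $n\in\bZ$, let $\delta(n)$ be $1$ if $e\mid n$ and $0$ otherwise, and let $\theta(n)\in[0,1)$ be the fractional part of $n/e$. Set
\begin{equation}
  \rho(n)\coloneqq e\,\theta(n)\,\theta(-n)\,,\qquad \eta\coloneqq-\frac{e^2+5}{6}\,.
\end{equation}
Given four integers $u_0,\ldots,u_3$, let $N_3$ count those of the four triples among them whose members are congruent modulo $e$. Let $N_{2,2}$ count those of the three splittings into two pairs for which each pair is congruent. Let $N_4$ be $1$ if all four are congruent and $0$ otherwise. The function
\begin{equation}
  M(u_0,u_1,u_2,u_3)\coloneqq5N_3-5N_{2,2}+eN_4
\end{equation}
is invariant under permutations, translations and a simultaneous change of sign. We define the initial data and the three-component entries of $\cX_e$ by
\begin{equation}\label{eq:blockdata}
\begin{gathered}
  x_d=0\,,\qquad y_d=\frac{\eta d^2}{e}\,\delta(d)\,,\qquad z_d=\frac{12d^2}{e}\,\delta(d)\,,\\
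  m_{a,b,c}=M(0,a,a+b,a+b+c)\,.
\end{gathered}
\end{equation}

The number $e$ divides all, exactly one, or none of $a$, $b$ and $a+b$. We say that $(a,b)$ has type I if it divides all three, and type II, III or IV if it divides only $a$, only $b$ or only $a+b$, respectively. The two-component entries are given by the following table, and are zero for pairs of no type.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|cccccc}
   & P_{a,b} & Q_{a,b} & R_{a,b} & S_{a,b} & T_{a,b} & \Psi_{a,b}\\ \hline
  \mathrm{I} & \eta b & 12b & ab & b^2 & 5+e-6b & 2(b-a)-\frac{5+e}2\\
  \mathrm{II} & 0 & 0 & \frac52\rho(b) & 0 & 0 & -5\theta(-b)\\
  \mathrm{III} & 0 & 0 & \frac52\rho(a) & -5\rho(a) & 5 & -5\theta(a)\\
  \mathrm{IV} & 0 & 0 & -\frac52\rho(a) & 0 & 0 & 5\theta(a)
\end{array}
\end{equation}
The remaining entries are defined by \eqref{eq:one}--\eqref{eq:chern}. All entries of degree less than $e$ vanish. Moreover, $R_{a,b}=R_{b,a}$ and $m_{a,b,c}=m_{c,b,a}$, so that $\Delta_{a,b}=\Delta_{b,a}$.

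\begin{prop}\label{prop:periodic}
  The array $\cX_e$ satisfies \eqref{eq:two}, \eqref{eq:P} and \eqref{eq:m}. Its error in the last rule is
  \begin{align}
    \Delta_{a,b}&=\frac{5ab}{2e}\bigl(2\delta(a)+2\delta(b)-\delta(a+b)-\delta(b-a)\bigr)\qquad(a<b)\,,\label{eq:defect}\\
    \Delta_{d,d}&=\frac{5d^2}{2e}\bigl(4\delta(d)-\delta(2d)\bigr)\,.\label{eq:defectdiag}
  \end{align}
  Furthermore,
  \begin{equation}\label{eq:taublock}
    \tau_d-\frac{y_d}{d^2}
    =\frac5e\sum\delta(b)\Bigl(2a-\frac{4a^3}{d^2}\Bigr)
    +\frac{\delta(d)}{e}\Bigl(\frac56+\frac1{6d^2}-e^2\Bigr)\,.
  \end{equation}
\end{prop}

\subsection{Two-component curves}
Fix a pair $(a,b)$, and put $\Phi(j)\coloneqq M(0,a,a+j,a+b)$ for $j\in\bZ$. Then $\Phi(j)=m_{a,j,b-j}$ for $0<j<b$. By the definition of $M$,
\begin{equation}\label{eq:Phi}
  \Phi(j)=\begin{cases}
    5+e\,\delta(j) & \text{type I},\\
    5\delta(j)-5\delta(b-j) & \text{type II},\\
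    5\delta(j)-5\delta(a+j) & \text{type III},\\
    5\delta(b-j)-5\delta(j) & \text{type IV},
  \end{cases}
\end{equation}
and $\Phi=0$ for pairs of no type.

\begin{lem}\label{lem:two}
  The array $\cX_e$ satisfies \eqref{eq:P} and \eqref{eq:two}.
\end{lem}

\begin{proof}
  Both $P$ and $Q$ are multiples of $b\,\delta(a)\delta(b)$, which satisfies the off-diagonal part of \eqref{eq:P}. The diagonal part is trivial for $e\nmid d$, and is the identity $d=d^2/e-d(d/e-1)$ for $e\mid d$. We check \eqref{eq:two} for each type, with all sums over $0<j<b$.

  In type I we have
  \begin{gather*}
    \sum_j\Phi(j)=6b-5-e\,,\qquad \sum_jj(b-j)\Phi(j)=b^3+\eta b\,,\\
    \sum_j(b-j)^2\Phi(j)=2b^3-\frac{5+e}2\,b^2-\eta b\,,
  \end{gather*}
  which gives the first row of \eqref{eq:table}.

  In type II we have $\Phi(b-j)=-\Phi(j)$, so the first two sums vanish. Writing $b=ne+r$ with $0<r<e$, the third is
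  \[
    5\sum_{k=1}^n\bigl((b-ke)^2-(ke)^2\bigr)=-5bn(e-r)\,.
  \]
  Adding $-2bR_{a,b}=-5br(e-r)/e$ gives $-5b^2(e-r)/e=b^2\Psi_{a,b}$. In type IV we have $a\equiv-b$, and the same calculation applies with the signs of $\Phi$, $R$ and $\Psi$ reversed.

  In type III, write $b=ne$ and $t=e\theta(a)$. For any function $g$,
  \[
    \sum_jg(b-j)\Phi(j)=-5g(0)+5\sum_{k=0}^{n-1}\bigl(g(ke)-g(ke+t)\bigr)\,.
  \]
  For $g(i)=1$, $i(b-i)$ and $i^2$, this equals $-5$, $-5b\rho(a)$ and $5b\rho(a)-5b^2\theta(a)$, respectively. This gives the third row.
\end{proof}

\subsection{Three-component curves}
In terms of $\Phi$, all the cases of \eqref{eq:m} become a single functional equation.

\begin{lem}\label{lem:three}
  The array $\cX_e$ satisfies \eqref{eq:m}.
\end{lem}

\begin{proof}
  By \eqref{eq:table}, for $(a,b)$ of type I, II, III, IV the values of $\kappa_{a,b}$ are $10+2e$, $0$, $10$, $0$, and those of $\gamma_{b,a}$ are $5+e$, $5$, $-5$, $5$. Comparing with \eqref{eq:Phi}, we find
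  \begin{equation}\label{eq:walls}
    \kappa_{a,b}=\Phi(0)+\Phi(b)\,,\qquad\gamma_{b,a}=\Phi(-a)=M(0,0,a,a+b)\,.
  \end{equation}
  On four distinct integers, $M$ is the entry $m$ indexed by the gaps between them in increasing order. Together with \eqref{eq:walls}, this gives in every case
  \[
    m_{a,b,c}=\Phi(b+c)\,,\qquad D_1=\Phi(-c)\,,\qquad D_2+D_3=\Phi(c)+\Phi(b-c)\,.
  \]
  So we must show that
  \begin{equation}
    \Phi(b+c)+\Phi(-c)=\Phi(c)+\Phi(b-c)\,.
  \end{equation}
  In types I and III this holds because $\Phi$ has period $b$. In types II and IV both sides vanish, because $\Phi(b-j)=-\Phi(j)$.
\end{proof}

\subsection{One-component curves}
We next evaluate the entries defined by \eqref{eq:one}--\eqref{eq:chern}.

\begin{lem}\label{lem:one}
  The array $\cX_e$ satisfies \eqref{eq:taublock} and
  \begin{equation}\label{eq:Cblock}
    C_{d,d}=\frac52\Bigl(\frac{d^2}{e}+\rho(d)-d\Bigr)+\delta(d)\Bigl(d^2+5d+\frac{de}2\Bigr)\,.
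  \end{equation}
\end{lem}

\begin{proof}
  The polynomial
  \[
    h(a)\coloneqq\frac{d-a}{e}-\frac{(e-a)^2(d^2-a^2)}{e^2d^2}
  \]
  satisfies $h(d)=0$ and $h(a)-h(a+e)=\frac1e(2a-4a^3/d^2)$. The first term on the right of \eqref{eq:taublock} therefore telescopes to $5h(r)$, where $r\in\{1,\ldots,e\}$ is congruent to $d$. We also rewrite \eqref{eq:Cdd} as
  \begin{equation}\label{eq:Crewritten}
  \begin{split}
    C_{d,d}={}&\Bigl(E_d+\frac d2F_d\Bigr)+B'_d+\frac d2A'_d\\
    &+\frac d2\Bigl(K_d-\sum\Psi_{a,b}\Bigr)-\sum\Bigl(2S_{a,b}+\frac52R_{a,b}\Bigr)\,.
  \end{split}
  \end{equation}

  \emph{The case $e\nmid d$.} Write $d=ne+r$ and $v=(e-r)/e$, so that $\rho(d)=rv$. The pairs that contribute are $(ke,d-ke)$, of type II, and $(d-ke,ke)$, of type III, for $1\leq k\leq n$. On these two kinds of pairs, $S+R$ equals $\pm\frac52rv$ and $T+\Psi$ equals $\mp5v$. Since $\sum_{k=1}^n\bigl((ke)^2-(d-ke)^2\bigr)=dnev$, we obtain $A_d=A'_d=B_d=B'_d=K_d=0$ and
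  \begin{gather*}
    dE_d=\tfrac52\,nerv^2\,,\qquad E_d+\tfrac d2F_d=-\tfrac52\,nev^2\,,\\
    \sum\Psi_{a,b}=-5n\,,\qquad\sum\bigl(2S_{a,b}+\tfrac52R_{a,b}\bigr)=\tfrac52\,nrv\,.
  \end{gather*}
  Hence $\tau_d=5n-5v^2(d^2-r^2)/d^2=5h(r)$, which is \eqref{eq:taublock}. Equation \eqref{eq:Crewritten} gives $C_{d,d}=\frac52n(d+r-e)$, which is \eqref{eq:Cblock}.

  \emph{The case $e\mid d$.} Write $d=ne$. There are $n-1$ pairs of type I, and all other pairs have type IV. Substituting $a=ke+t$ with $0\leq k<n$ and $0\leq t<e$, and summing powers, we find
  \begin{gather*}
    \sum_{\mathrm I}b=\frac{d(d-e)}{2e}\,,\qquad
    \sum_{\mathrm I}a^2=\sum_{\mathrm I}b^2=\frac{d(d-e)(2d-e)}{6e}\,,\\
    \sum_{\mathrm I}ab=\frac{d(d^2-e^2)}{6e}\,,\qquad
    \sum_{\mathrm I}a^2b=\sum_{\mathrm I}ab^2=\frac{d^2(d^2-e^2)}{12e}\,,\\
    \sum_{\mathrm{IV}}\theta(a)=\frac{d(e-1)}{2e}\,,\qquad
    \sum_{\mathrm{IV}}a^2\theta(a)=\frac{d(e-1)(d-1)(2d+e)}{12e}\,,\\
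    \sum_{\mathrm{IV}}\rho(a)=\frac{d(e^2-1)}{6e}\,,\qquad
    \sum_{\mathrm{IV}}a^2\rho(a)=\frac{d(e^2-1)(10d^2-e^2-6)}{180e}\,.
  \end{gather*}
  By \eqref{eq:table}, it follows that
  \begin{gather*}
    \sum\Psi_{a,b}=2d-5n+\frac{5+e}2\,,\qquad\sum(Q_{a,b}+T_{a,b})=(n-1)(3d+5+e)\,,\\
    \sum\Bigl(2S_{a,b}+\frac52R_{a,b}\Bigr)=\frac{d\,(26d^2-24de-27e^2+25)}{24e}\,.
  \end{gather*}
  The rules \eqref{eq:one}--\eqref{eq:chern} now give $K_d=10+2e$ and
  \begin{gather*}
    B_d=dA_d=\frac{\eta d(d^2-e^2)}{12e}\,,\qquad
    A'_d=\frac{d^2-e^2+\eta}{e}\,,\qquad
    B'_d=\frac{d(d^2-e^2-\eta)}{e}\,,\\
    E_d=\frac{2d^4-5d^2(e^2-1)-2}{24de}\,,\qquad
    E_d+\frac d2F_d=\frac{d\,(-10d^2+24de+e^2-30e+15)}{24e}\,.
  \end{gather*}
  After multiplication by $24e/d$, the five terms of \eqref{eq:Crewritten} are
  \begin{gather*}
    -10d^2+24de+e^2-30e+15\,,\qquad24d^2-20e^2+20\,,\qquad12d^2-14e^2-10\,,\\
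    -24de+60d+18e^2+90e\,,\qquad-26d^2+24de+27e^2-25\,.
  \end{gather*}
  Their sum is $24de+60d+12e^2+60e$, which proves \eqref{eq:Cblock}. Finally,
  \[
    12eF_d=-12d^2+24de+6e^2-30e+10+\frac2{d^2}\,,
  \]
  and so
  \[
    \tau_d=\frac\eta e+5(n-1)+\frac1e\Bigl(\frac56+\frac1{6d^2}-e^2\Bigr)\,.
  \]
  This is \eqref{eq:taublock}, because $y_d/d^2=\eta/e$ and $h(e)=n-1$.
\end{proof}

\subsection{The error term}
It remains to compute $\Delta$. The two sums in \eqref{eq:R} and \eqref{eq:Cab} combine into one sum over the relative positions of two intervals of lengths $a$ and $b$.

\begin{proof}[Proof of Proposition~\ref{prop:periodic}]
  By Lemmas~\ref{lem:two}--\ref{lem:one}, only \eqref{eq:defect} and \eqref{eq:defectdiag} are left. Let $a\leq b$. For $t\in\bZ$, let $\lambda(t)$ be the length of $[0,a]\cap[t,t+b]$, and set
  \[
    W(t)\coloneqq M(0,a,t,t+b)\,,\qquad\Omega_{a,b}\coloneqq\frac12\sum_{t\in\bZ}\lambda(t)W(t)\,.
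  \]
  Both $\lambda$ and $W$ are invariant under $t\mapsto a-b-t$. For $t=a-j$ with $0<j<a$, the summand is $j\,m_{a-j,j,b-j}$. For $t=-j$ with $0<j<b-a$, it is $a\,m_{j,a,b-a-j}$. If $a<b$, then $t=0$ and $t=a-b$ each give $a\,\gamma_{b-a,a}$ by \eqref{eq:walls}. If $a=b$, these two values of $t$ coincide. Therefore
  \begin{equation}\label{eq:DeltaOmega}
  \begin{aligned}
    \Delta_{a,b}&=\Omega_{a,b}+R_{a,b}+R_{b-a,a}+S_{b-a,a}\qquad(a<b)\,,\\
    \Delta_{d,d}&=\Omega_{d,d}+R_{d,d}-\tfrac d2M(0,d,0,d)+C_{d,d}\,.
  \end{aligned}
  \end{equation}

  We now evaluate $\Omega_{a,b}$. By the definition of $M$,
  \begin{align*}
    W(t)={}&5\delta(a)\bigl(\delta(t)+\delta(t+b)\bigr)+5\delta(b)\bigl(\delta(t)+\delta(t-a)\bigr)\\
    &-5\delta(b-a)\delta(t)-5\delta(a+b)\delta(t-a)+\delta(a)\delta(b)\bigl(e\,\delta(t)-5\bigr)\,.
  \end{align*}
  The sum of $\lambda$ over a residue class is
  \begin{equation}\label{eq:residue}
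    \sum_{t'\equiv t}\lambda(t')=\frac{ab}{e}+\frac12\bigl(\rho(t+b)-\rho(t)-\rho(t+b-a)+\rho(t-a)\bigr)\,.
  \end{equation}
  Indeed, both sides are $e$-periodic with mean $ab/e$. Since $\rho(t+1)-2\rho(t)+\rho(t-1)=2\delta(t)-2/e$, they also have the same second difference $\delta(t+b)-\delta(t)-\delta(t+b-a)+\delta(t-a)$.

  The right-hand side of \eqref{eq:residue} equals $ab/e$ if $e\mid a$ or $e\mid b$. It equals $ab/e+\rho(a)$ if $t\equiv0$ and $a\equiv b$, and $ab/e-\rho(a)$ if $t\equiv a\equiv-b$. Hence
  \begin{equation}\label{eq:Omega}
  \begin{split}
    \Omega_{a,b}={}&\frac{5ab}{2e}\bigl(2\delta(a)+2\delta(b)-\delta(a+b)-\delta(b-a)\bigr)\\
    &+\frac52\bigl(\delta(a+b)-\delta(b-a)\bigr)\rho(a)-2ab\,\delta(a)\delta(b)\,.
  \end{split}
  \end{equation}

  On the other hand, the table \eqref{eq:table} says that
  \begin{align*}
    R_{a,b}&=\tfrac52\bigl(\delta(a)\rho(b)+\delta(b)\rho(a)-\delta(a+b)\rho(a)\bigr)+ab\,\delta(a)\delta(b)\,,\\
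    S_{a,b}&=-5\delta(b)\rho(a)+b^2\delta(a)\delta(b)\,.
  \end{align*}
  For $a<b$, the sum $R_{a,b}+R_{b-a,a}+S_{b-a,a}$ is thus the negative of the second line of \eqref{eq:Omega}. This proves \eqref{eq:defect}. For $a=b=d$, we have $R_{d,d}=-\frac52\delta(2d)\rho(d)+d^2\delta(d)$ and $M(0,d,0,d)=(10+e)\delta(d)-5$. Using $\delta(0)=1$ in \eqref{eq:Omega}, we get
  \[
    \Delta_{d,d}-C_{d,d}=\frac{5d^2}{2e}\bigl(4\delta(d)-\delta(2d)\bigr)
    -\frac52\Bigl(\frac{d^2}e+\rho(d)-d\Bigr)-\delta(d)\Bigl(d^2+5d+\frac{de}2\Bigr)\,.
  \]
  Adding \eqref{eq:Cblock} gives \eqref{eq:defectdiag}.
\end{proof}

\section{Summing over the modulus}\label{sec:superposition}

We now combine the periodic arrays into one exact solution. Its dilations account for all initial data $z$, which proves Theorems~\ref{thm:Ahat} and~\ref{thm:meeting}. We then specialize to the local plane.

\subsection{The fundamental solution}
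Define
\begin{equation}
  \cX\coloneqq\sum_{e\geq1}eJ(e)\,\cX_e\,.
\end{equation}
Each entry is a finite sum, since $\cX_e$ vanishes in degrees less than $e$.

\begin{prop}\label{prop:fundamental}
  The array $\cX$ is a solution. It has $x_d=0$, $z_d=12d^4$, $m_{a,b,c}=\mathsf m(a,b,c)$, and
  \begin{equation}\label{eq:taufund}
    \tau_d-\frac{y_d}{d^2}=\frac{d^4+1}{2}-\sum_{e\mid d}e^2J(e)\,.
  \end{equation}
\end{prop}

\begin{proof}
  By Proposition~\ref{prop:periodic} and linearity, $\cX$ satisfies all the rules except possibly the last. By \eqref{eq:defect}, \eqref{eq:defectdiag} and \eqref{eq:jordan},
  \begin{align*}
    \Delta_{a,b}&=\tfrac52\,ab\bigl(2a^2+2b^2-(a+b)^2-(b-a)^2\bigr)=0\qquad(a\neq b)\,,\\
    \Delta_{d,d}&=\tfrac52\,d^2\bigl(4d^2-(2d)^2\bigr)=0\,.
  \end{align*}
  So $\cX$ is a solution. The values of $x$ and $z$ follow from \eqref{eq:blockdata}. So does the value of $m$: the four triples and the three splittings in the definition of $M$ give the seven terms involving $f$ in \eqref{eq:msf}.

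  Finally, summing \eqref{eq:taublock} with weights $eJ(e)$ gives
  \[
    \tau_d-\frac{y_d}{d^2}=5\sum b^2\Bigl(2a-\frac{4a^3}{d^2}\Bigr)+\frac{5d^2+1}{6}-\sum_{e\mid d}e^2J(e)\,.
  \]
  Since $\sum ab^2=(d^4-d^2)/12$ and $\sum a^3b^2=(d^6-d^2)/60$, the first term is $\frac12d^4-\frac56d^2+\frac13$. This proves \eqref{eq:taufund}.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:Ahat} and~\ref{thm:meeting}}
The counts of $X$ form a solution with initial data $(x,y,z)$. Let $\nu_k$ be as in Theorem~\ref{thm:meeting}, so that $z(s)=12\,\nu(s)\zeta(s-4)$. By Lemma~\ref{lem:dilation} and Proposition~\ref{prop:fundamental},
\[
  \sum_{k\geq1}\nu_k\,\cX^{[k]}
\]
is a solution with the same $z$. Applying Lemma~\ref{lem:z0} to the difference, we see that the two solutions have the same entries $m_{a,b,c}$ and the same values of
\[
  \tau^\circ_d\coloneqq\tau_d-\frac{6x_d}{d^4}-\frac{y_d}{d^2}\,.
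\]
Both $m$ and $\tau^\circ$ have weight zero under dilation. For $m$, this gives Theorem~\ref{thm:meeting}. For $\tau^\circ$, we use \eqref{eq:taufund} and $\sum_{e\geq1}J(e)e^{-s}=\zeta(s-2)/\zeta(s)$ to obtain
\begin{equation}\label{eq:dirichlet}
\begin{split}
  \tau^\circ(s)&=\nu(s)\Bigl(\frac{\zeta(s-4)+\zeta(s)}{2}-\frac{\zeta(s)\zeta(s-4)}{\zeta(s-2)}\Bigr)\\
  &=\frac{z(s)}{24}\Bigl(1+\frac{\zeta(s)}{\zeta(s-4)}-\frac{2\zeta(s)}{\zeta(s-2)}\Bigr)\,.
\end{split}
\end{equation}
The coefficient of $k^{-s}$ in $\zeta(s)/\zeta(s-i)$ is $\prod_{p\mid k}(1-p^i)$, and the last bracket has no term with $k=1$. Comparing coefficients gives Theorem~\ref{thm:Ahat}. \qed

\subsection{Proof of Theorem~\ref{thm:martin}}\label{sec:proofmartin}
The class of a line in the local plane satisfies (i) and (ii), because $H_2(X,\bZ)=\bZ$ and $H^6(X,\bQ)=0$. Put $t=2^{-s}$. By \eqref{eq:localdata}, $z(s)=9(1-t)$, and the Dirichlet series of $6x_d/d^4+y_d/d^2$ is $3+\frac38t$. Equation \eqref{eq:dirichlet} then gives
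\begin{equation}
  \tau(s)=\frac{27}{8}+\frac38(1-t)\Bigl(\frac{\zeta(s)}{\zeta(s-4)}-\frac{2\zeta(s)}{\zeta(s-2)}\Bigr)\,.
\end{equation}
By \eqref{eq:GWlocal}, the Dirichlet series of $N_{1,d}$ is $-\frac18(1-t)\zeta(s+1)$. The Dirichlet series of $\sigma(k)/k$ is $\zeta(s)\zeta(s+1)$. After division by $\zeta(s+1)$, the definition \eqref{eq:PZ} therefore reads
\[
  -\frac{1-t}{8}=\zeta(s)\sum_{d\geq1}\frac{n_{1,d}}{d^s}-\frac{\tau(s)}{24}\,.
\]
We conclude that
\begin{equation}
  64\sum_{d\geq1}\frac{n_{1,d}}{d^s}
  =\frac{1-t}{\zeta(s-4)}-\frac{2(1-t)}{\zeta(s-2)}+\frac{1+8t}{\zeta(s)}\,.
\end{equation}
Now $1/\zeta(s-i)=(1-2^it)\sum_{k\text{ odd}}\mu(k)k^{i-s}$. The right-hand side is thus the sum over odd $k$ of $\mu(k)k^{-s}$ times
\begin{multline*}
  (1-t)\bigl((1-16t)k^4-2(1-4t)k^2+1+8t\bigr)\\
  =(k^2-1)\bigl((k^2-1)-(17k^2+7)\,t+8(2k^2+1)\,t^2\bigr)\,.
\end{multline*}
Taking the coefficient of $t^jk^{-s}$ gives \eqref{eq:martin}. \qed

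\begin{rmk}
  For the local plane $\nu_1=\frac34$, so $m_{a,b,c}=\frac34\mathsf m(a,b,c)$ whenever $\gcd(a,b,c)=1$. The values $\mathsf m(1,1,1)=-24$, $\mathsf m(1,1,2)=36$ and $\mathsf m(1,2,1)=-144$ recover the meeting numbers of Example~\ref{ex:low}.
\end{rmk}

\end{document}
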